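\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathcal R}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{Sharp Thresholds for Configuration Selection\\ in Kronecker Product Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the configuration, that is, the dimensions of the two factors, of a Kronecker product observed in Gaussian noise of unknown level. We show that an information criterion based on the residual sum of squares per degree of freedom is consistent under much weaker conditions than were previously known, and that these conditions are optimal. For a matrix with $D$ entries, the signal-to-noise ratio has a sharp threshold at $D^{-1/2}$, with constant one. Above it, the signal energy missed by the wrong configurations, in units of the noise variance, only has to be of order $\sqrt{\eta_0\ln\ln D}$ when the dimensions are powers of two. Here $\eta_0$ is the number of parameters. Earlier results require this energy to be much larger than $\eta_0$. A minimax lower bound matches the new rate, including the iterated logarithm. The consistency theorem extends to arbitrary dimensions and to multi-term models.
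\end{abstract}

\noindent\textbf{Keywords:} Information Criterion, Kronecker Product, Minimax Lower Bound, Phase Transition, Random Matrix

\section{Introduction}\label{sec:intro}

Images, networks and panels of time series all come in the form of large matrices, and their analysis usually starts from a description with far fewer parameters than entries. Low rank approximation is the most familiar description of this kind. A more flexible one uses a Kronecker product $\bm A\otimes\bm B$, or a short sum of such products. Once the dimensions of $\bm A$ and $\bm B$ are fixed, the best fit is obtained from the singular value decomposition (SVD) of a rearranged matrix \citep{vanloan}. These dimensions, called the \emph{configuration}, are rarely known in advance.

\citet{kopa} made the choice of the configuration a statistical problem in their Kronecker product approximation (KoPA). They consider a $P\times Q$ matrix
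\begin{equation}\label{eq:model}
\bm Y=\lambda\,\bm A\otimes\bm B+\frac{\sigma}{\sqrt D}\,\bm E,\qquad D=PQ,\qquad \|\bm A\|_F=\|\bm B\|_F=1,
\end{equation}
where $\bm E$ has IID standard normal entries. Write $s=D\lambda^2/\sigma^2$ for the signal energy in units of the noise variance, and $\eta_0$ for the total number of entries of $\bm A$ and $\bm B$. The \emph{representation gap} $\psi^2$ is the smallest fraction of the signal energy that a wrong configuration fails to capture. Their main result (Theorems 2 and 3 there) is that an extended information criterion is consistent if $P$ and $Q$ are powers of two, both factors grow, and
\begin{equation}\label{eq:old}
s\psi^2\gg\eta_0,\qquad s\psi^4\gg\sqrt D .
\end{equation}
The criterion has also been used to fit sums of products with different configurations \citep{hkopa}, and consistency with missing entries has been proved under stronger conditions \citep{completion}. We know of no improvement of \eqref{eq:old}, and of no lower bound for the problem.

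In this paper we determine when the configuration can be recovered. For dimensions that are powers of two, we replace \eqref{eq:old} by
\begin{equation}\label{eq:new}
s\geq\beta\sqrt D\ \text{ for some fixed }\beta>1,\qquad s\psi^2\geq C_\beta\sqrt{\eta_0\ln\ln D},
\end{equation}
with no assumption on the sizes of the factors. The procedure needs one leading singular value per candidate, and does not use $\lambda$, $\sigma$ or $\psi$. Both conditions are optimal in the minimax sense, unless $\bm Y$ is extremely elongated: if $\beta<1$, or if $C_\beta$ is replaced by a small constant, the worst-case error probability of every procedure tends to one. A new criterion is needed for this result, since the original one fails in part of the region \eqref{eq:new} whatever its penalty coefficient.

The value $s=\sqrt D$ is the location of the phase transition of \citet{bbp}, in the rectangular form given by \citet{bgn}. \citet{feldman} and \citet{long} extend it to very unequal dimensions, and the latter observe that all unfoldings of a rank-one tensor share the same threshold. Our criterion rests on this invariance. Their theorems concern signals of fixed rank, whereas a wrongly rearranged Kronecker product can have growing rank. We also need errors that are uniform in the signal strength and the aspect ratio, so we prove the required estimates directly. For the different problem of estimating a rank, penalties that work close to the phase transition have been found by \citet{cmc} and \citet{hu}, following \citet{bcf}.

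Section~\ref{sec:model} sets up the model and Section~\ref{sec:ic} defines the criterion. The upper and lower bounds are stated in Section~\ref{sec:theory}, and multi-term models are treated in Section~\ref{sec:multi}. Section~\ref{sec:examples} compares the conditions in two examples, and Section~\ref{sec:conclusion} lists what remains open. The proofs are in the Appendix.

\textbf{Notations:} We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_S$ for the Euclidean, Frobenius and spectral norms, and $\langle\cdot,\cdot\rangle$ for the entrywise inner product. The symbols $\wedge$ and $\vee$ denote minimum and maximum, and $x_+=x\vee0$. Limits are taken as $D\to\infty$, and $x\gg y$ means $x/y\to\infty$.

\section{Kronecker Product Model}\label{sec:model}

\subsection{Configurations and Rearrangement}

Let $P,Q\geq2$. A configuration is a pair $c=(p,q)$ with $p\mid P$ and $q\mid Q$, under which $\bm A$ is $p\times q$ and $\bm B$ is $(P/p)\times(Q/q)$. The candidate set $\mathcal C$ consists of all such pairs except $(1,1)$, $(P,Q)$ and $(1,Q)$. The first two fit every matrix exactly. The third duplicates $(P,1)$, since both describe the matrices of rank one. We assume $|\mathcal C|\geq2$. Put
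\[
a_c=pq,\qquad b_c=D/(pq),\qquad \eta_c=a_c+b_c,\qquad d_c=(a_c-1)(b_c-1)=D-\eta_c+1 .
\]
Since $a_c,b_c\geq2$, we have
\begin{equation}\label{eq:sizes}
2\sqrt D\leq\eta_c\leq D,\qquad D/4\leq d_c\leq D .
\end{equation}

The rearrangement $\R_c[\bm Y]$ is the $a_c\times b_c$ matrix whose rows are the vectorized $(P/p)\times(Q/q)$ blocks of $\bm Y$. It maps the Kronecker products of configuration $c$ onto the matrices of rank at most one. The least squares fit under $c$ therefore has residual sum of squares
\[
\RSS_c=\|\bm Y\|_F^2-\|\R_c[\bm Y]\|_S^2 .
\]

\subsection{Signal Strength and Representation Gap}

Let $c_0\in\mathcal C$ be the true configuration in \eqref{eq:model}. We shorten the subscript $c_0$ to $0$. The two parameters that govern the problem are
\[
s=\frac{D\lambda^2}{\sigma^2},\qquad \psi^2=1-\max_{c\neq c_0}\|\R_c[\bm A\otimes\bm B]\|_S^2 .
\]
Like \citet{kopa}, we consider two ways of generating the signal.

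\smallskip\noindent\textbf{Deterministic Scheme.} The factors are arbitrary fixed matrices of unit Frobenius norm. This is the default.

\smallskip\noindent\textbf{Random Scheme.} The number $\lambda$ is fixed. The factors are independent standard Gaussian matrices divided by their Frobenius norms, and are independent of $\bm E$.

\section{Configuration Determination through an Adjusted Criterion}\label{sec:ic}

The criterion of \citet{kopa} is $\IC_\kappa(c)=D\ln\RSS_c+\kappa\eta_c$, with $\kappa\geq2\ln2$ in their consistency theorem. We use instead
\begin{equation}\label{eq:ic}
\IC^{\rm adj}_\tau(c)=D\ln\frac{\RSS_c}{d_c}+\tau\sqrt{\eta_c},\qquad \hat c=\argmin_{c\in\mathcal C}\ \IC^{\rm adj}_\tau(c).
\end{equation}
For $\tau=0$ this is the minimum residual variance rule of \citet{theil}, equivalent to maximizing the adjusted $R^2$. When $\eta_c\ll D$, the division by $d_c$ acts as a penalty of about $\eta_c$, half that of AIC. Penalties equal to the dimension plus a square root term appear for linear Gaussian models in \citet{bm}.

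The following heuristic explains the choice. Rescale the noise to unit variance, and let $s_c$ be the squared spectral norm of the signal rearranged under $c$. The known formula for a spiked singular value suggests
\[
\|\R_c[\bm Y]\|_S^2\approx\eta_c+f(s_c\vee\sqrt D),\qquad f(t)=t+\frac{a_cb_c}{t}=t+\frac Dt .
\]
The function $f$ is the same for all configurations, and it increases on $[\sqrt D,\infty)$. The only bias that depends on the configuration is therefore $\eta_c$, and the division by $d_c$ removes it. A larger penalty creates a new bias of order $\eta_c$, which accounts for the first condition in \eqref{eq:old}.

The fluctuations of $\|\R_c[\bm Y]\|_S^2$ are at most of order $\sqrt s+\sqrt{\eta_c}$. For a close competitor of $c_0$, the part of order $\sqrt s$ is shared with $c_0$ and cancels in the comparison. The term $\tau\sqrt{\eta_c}$ covers the rest.

\section{Theoretical Results}\label{sec:theory}

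\subsection{Consistency of Configuration Selection}

The main theorem is nonasymptotic, and holds for all $P$, $Q$ and $c_0\in\mathcal C$.

\begin{thm}\label{thm:main}
There is an absolute constant $C_0\geq1$ with the following property. In model \eqref{eq:model}, if $1\leq\tau\leq D^{1/4}$ and
\begin{equation}\label{eq:cond}
\Big(1-\frac{\sqrt D}{s}\Big)_+^2\,s\psi^2\ \geq\ C_0\,\tau\sqrt{\eta_0},
\end{equation}
then $\PP[\hat c\neq c_0]\leq3|\mathcal C|\exp(-\tau^2/C_0)$.
\end{thm}

Define $\tau_D=\{2C_0\ln(|\mathcal C|\vee\ln D)\}^{1/2}$. Since $|\mathcal C|\leq D$, this value is admissible for large $D$, and substitution gives the following.

\begin{corr}\label{cor:main}
Let $\beta>1$ and $\tau=\tau_D$. For all large $D$, if $s\geq\beta\sqrt D$ and $s\psi^2\geq C_0(1-1/\beta)^{-2}\tau_D\sqrt{\eta_0}$, then $\PP[\hat c\neq c_0]\leq3/\ln D$.
\end{corr}

When $P$ and $Q$ are powers of two, $|\mathcal C|\leq(1+\log_2D)^2$. Then $\tau_D$ is of order $\sqrt{\ln\ln D}$, and we obtain \eqref{eq:new}.

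\begin{rem}
By \eqref{eq:sizes}, the first condition in \eqref{eq:old} alone implies \eqref{eq:cond} for large $D$ and every admissible $\tau$. We have not optimized $C_0$. The explicit choice $\tau=\ln(|\mathcal C|\vee\ln D)$ also makes the error bound in Theorem~\ref{thm:main} vanish.
\end{rem}

For the rest of this section we assume $P=2^M$ and $Q=2^N$. The next result shows that a better analysis of $\IC_\kappa$ could not give Theorem~\ref{thm:main}.

\begin{prop}\label{prop:old}
Suppose $\sqrt D\ll\eta_0\ll D$ and $s\ll\eta_0$. For every sequence $\kappa\geq0$, the probability that $c_0$ minimizes $\IC_\kappa$ tends to zero.
\end{prop}

\subsection{Sharp Threshold under Random Scheme}

A \emph{selector} is any measurable rule $\tilde c=\tilde c(\bm Y)$ with values in $\mathcal C$. In the lower bounds it may depend on $\lambda$ and $\sigma$. Let $\PP_c$ be the law of $\bm Y$ under the random scheme with true configuration $c$.

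\begin{thm}\label{thm:random}
Consider the random scheme and fix $\beta>0$.
\begin{enumerate}
\item[(i)] If $\beta>1$, $s\geq\beta\sqrt D$ and $a_0\wedge b_0\gg\ln\ln D$, then $\PP_{c_0}[\hat c=c_0]\to1$ for $\tau=\tau_D$.
\item[(ii)] If $\beta<1$ and $s\leq\beta\sqrt D$, then every selector satisfies
\[
\sum_{c\in\mathcal C}\big(\PP_c[\tilde c=c]\big)^2\leq(1-\beta^2)^{-1/2}.
\]
\end{enumerate}
\end{thm}

The threshold is thus $\lambda^2/\sigma^2=D^{-1/2}$. Below it, a selector can reach a fixed positive success probability at only a bounded number of configurations, while $|\mathcal C|\to\infty$.

\subsection{Lower Bounds on the Representation Gap and Minimax Optimality}

Let $\mathcal F_c(s,\epsilon)$ be the set of signals with configuration $c$, strength $s$ and gap $\psi^2=\epsilon$. Put $\eta_*=\min_c\eta_c$.

\begin{thm}\label{thm:gap}
Let $M+N\geq4$, $s>0$, $\omega>0$ and $0<\epsilon\leq1/16$.
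\begin{enumerate}
\item[(i)] For every $c\in\mathcal C$ there is $c'\neq c$ with $\eta_c\leq\eta_{c'}\leq5\eta_c/4$ such that the following holds. If $s\epsilon\leq\omega\sqrt{\eta_c}$, then every selector errs with probability at least $e^{-8\omega^2}/64$ at some signal in $\mathcal F_c(s,\epsilon)\cup\mathcal F_{c'}(s,\epsilon)$.
\item[(ii)] If $M\wedge N\geq2$ and $s\epsilon\leq\omega\sqrt{\eta_*}$, then every selector is correct with probability at most
\[
e^{24\omega^2}\big/\sqrt{(M\wedge N)-1}
\]
at some signal in some $\mathcal F_c(s,\epsilon)$ with $\eta_c=\eta_*$.
\end{enumerate}
\end{thm}

Part (i) shows that $s\psi^2\gg\sqrt{\eta_0}$ is necessary at every level of model complexity, however strong the signal. Part (ii) shows that the search over many configurations has a further cost.

To combine the results, let $\mathcal G(\beta,\omega)$ be the set of all signals, of any configuration $c_0\in\mathcal C$, with $s\geq\beta\sqrt D$ and $s\psi^2\geq\omega\sqrt{\eta_0\ln\ln D}$. Define
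\[
\mathrm{Risk}(\beta,\omega)=\inf_{\tilde c}\ \sup_{\mathcal G(\beta,\omega)}\PP[\tilde c\neq c_0].
\]

\begin{thm}\label{thm:minimax}
Fix $\beta,\omega,\gamma>0$, and suppose $M\wedge N\geq(M+N)^\gamma$. There is an absolute constant $C$ such that
\[
\mathrm{Risk}(\beta,\omega)\longrightarrow
\begin{cases}
0&\text{if }\beta>1\text{ and }\omega\geq C(1-1/\beta)^{-2},\\
1&\text{if }\beta<1\text{ or }\omega\leq\sqrt\gamma/7 .
\end{cases}
\]
In the first case the limit is attained by \eqref{eq:ic} with $\tau=\tau_D$.
\end{thm}

\begin{rem}
The condition on $M\wedge N$ is used only for the lower bound. It holds for large $D$, with any $\gamma<1$, whenever $P$ and $Q$ are bounded by fixed powers of each other.
\end{rem}

\section{Multi-term Kronecker Product Models}\label{sec:multi}

Let $P$ and $Q$ be arbitrary again, and consider
\begin{equation}\label{eq:multi}
\bm Y=\sum_{k=1}^K\lambda_k\bm A_k\otimes\bm B_k+\frac{\sigma}{\sqrt D}\,\bm E,\qquad\lambda_1\geq\dots\geq\lambda_K>0 .
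\end{equation}
All terms have configuration $c_0$, and each of the families $\{\bm A_k\}$ and $\{\bm B_k\}$ is orthonormal. Following \citet{kopa}, we still fit one term when selecting the configuration. Put
\[
s=\frac{D\lambda_1^2}{\sigma^2},\qquad r=\frac D{\sigma^2}\sum_{k\geq2}\lambda_k^2,\qquad
\psi^2=1-\frac1{\lambda_1^2}\max_{c\neq c_0}\Big\|\R_c\Big[\sum_k\lambda_k\bm A_k\otimes\bm B_k\Big]\Big\|_S^2 .
\]

\begin{thm}\label{thm:multi}
There is a constant $C_K$, depending only on $K$, with the following property. In model \eqref{eq:multi}, if $1\leq\tau\leq D^{1/4}$ and
\begin{equation}\label{eq:condK}
\Big(1-\frac{\sqrt D}{s}\Big)_+^2\,s\psi^2\ \geq\ C_K\Big(\tau\sqrt{\eta_0+r}+\frac{r\eta_0}{D}\Big),
\end{equation}
then $\PP[\hat c\neq c_0]\leq3|\mathcal C|\exp(-\tau^2/C_K)$.
\end{thm}

Theorem~\ref{thm:main} is the case $K=1$. For $K=2$, Theorem 5 of \citet{kopa} works with a lower bound for $s\psi^2$ built from principal angles, and requires it to be much larger than both $\eta_0(1+r/D)$ and $D^{1/4}\sqrt s$. These requirements imply \eqref{eq:condK}.

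\section{Examples}\label{sec:examples}

Let $P$ and $Q$ be powers of two, and let $\eta_0$ be of order $D^\alpha$ with $1/2\leq\alpha<1$. The table gives the sufficient conditions in two regimes of the one-term model.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ll}
\hline
Regime & Condition \eqref{eq:old} & Condition \eqref{eq:new}\\
\hline
$\psi$ fixed & $\lambda^2/\sigma^2\gg D^{\alpha-1}$ & $\lambda^2/\sigma^2\geq\beta D^{-1/2}$, $\beta>1$\\
$\lambda/\sigma$ fixed & $\psi^2\gg D^{-1/4}\vee D^{\alpha-1}$ & $\psi^2\geq CD^{\alpha/2-1}\sqrt{\ln\ln D}$\\
\hline
\end{tabular}
\end{center}

For factors of equal size and a fixed signal-to-noise ratio, the required gap falls from $D^{-1/4}$ to about $D^{-3/4}$. For $512\times512$ and $1024\times1024$ matrices, the critical values of $\lambda/\sigma$ are $0.044$ and $0.031$. This agrees with the first selection experiment of \citet{kopa}, in which neither of their criteria was reliable at these sizes for $\lambda/\sigma\leq0.03$.

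\section{Conclusion and Discussions}\label{sec:conclusion}

Dividing the residual sum of squares by its degrees of freedom, and adding a square root penalty, gives a selector that reaches the exact signal-to-noise threshold and the minimax order of the representation gap.

Some finer questions remain open. We have shown the factor $\sqrt{\ln\ln D}$ to be necessary only through the most balanced configurations. At a given unbalanced configuration, the upper and lower bounds differ by this factor. We have not treated the boundary case $\beta=1$, or found the best constant in the gap condition. Finally, the lower bounds are for one-term models whose dimensions are powers of two, and all the results assume Gaussian noise.

\appendix
\bigskip
\centerline{\bf\Large Appendix}
\medskip

Multiplying $\bm Y$ by $\sqrt D/\sigma$ shifts each criterion by a constant that does not depend on $c$. We therefore write $\bm Y=\bm X+\bm E$ throughout, with $\|\R_{c_0}[\bm X]\|_S^2=s$ and $\|\bm X\|_F^2=s+r$.

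\section{Proof of Theorems \ref{thm:main} and \ref{thm:multi}}

We begin with three lemmas. In them, $\bm X$ is a fixed $a\times b$ matrix with $a,b\geq2$ and singular values $\theta_1\geq\theta_2\geq\cdots$, and $\bm E$ is an $a\times b$ standard Gaussian matrix. Put
\[
\eta=a+b,\qquad\Delta=\sum_{i\geq2}\theta_i^2,\qquad F(\bm X)=\E\|\bm X+\bm E\|_S^2,\qquad\mu(t)^2=\frac{(t+a)(t+b)}t=\eta+t+\frac{ab}t .
\]
By orthogonal invariance we may take $\bm X$ diagonal. As a function of one diagonal entry, $F$ is convex and even, hence nondecreasing on $[0,\infty)$.

We use two standard facts. A $1$-Lipschitz function of a standard Gaussian vector has variance at most one. Also, for $t\geq0$,
\begin{equation}\label{eq:norm}
\PP\big[\|\bm E\|_S>\sqrt a+\sqrt b+t\big]\leq e^{-t^2/2};
\end{equation}
see \citet[Section 5.3.1]{vershynin}.

\begin{lem}\label{lem:conc}
Let $T=\|\bm X+\bm E\|_S^2-2\langle\bm X,\bm E\rangle$. There is an absolute constant $C$ such that, for $1\leq x\leq\eta$,
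\[
\PP\big[|T-F(\bm X)|>C\sqrt{x(\eta+\Delta)}\big]\leq e^{-x}.
\]
\end{lem}

\begin{proof}
Let $\hat{\bm X}$ and $\bm X_1$ be leading SVD terms of $\bm X+\bm E$ and $\bm X$. As a function of $\bm E$, $T$ is locally Lipschitz, with gradient $2(\hat{\bm X}-\bm X)$ almost everywhere. The matrix $\hat{\bm X}-\bm X_1$ has rank at most two, and $\hat{\bm X}$ is a best rank-one approximation of $\bm X+\bm E$ in spectral norm. Hence
\[
\|\hat{\bm X}-\bm X_1\|_F\leq\sqrt2\,\|\hat{\bm X}-\bm X_1\|_S\leq2\sqrt2\,\|\bm X+\bm E-\bm X_1\|_S\leq2\sqrt2\,(\|\bm E\|_S+\sqrt\Delta).
\]
Since $\|\bm X-\bm X_1\|_F=\sqrt\Delta$, it follows that $\|\nabla T\|_F\leq8(\|\bm E\|_S+\sqrt\Delta)$.

The Maurey--Pisier inequality \citep[Theorem 2.2]{pisier} states that, for locally Lipschitz $T$, $x\geq1$ and $g\sim N(0,1)$,
\[
\E|T-\E T|^x\leq(\pi/2)^x\,\E|g|^x\,\E\|\nabla T\|_F^x .
\]
By \eqref{eq:norm}, the $L^x$ norm of $T-\E T$ is therefore at most a constant times $\sqrt x(\sqrt\eta+\sqrt x+\sqrt\Delta)$. As $\E T=F(\bm X)$ and $x\leq\eta$, Markov's inequality completes the proof.
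\end{proof}

The next lemma uses Gaussian comparison, which has been applied to spiked models by \citet{mr} and \citet{han}. What matters here is that the error term does not grow with $t$.

\begin{lem}\label{lem:upper}
Let $t>0$ and $k\geq1$ satisfy $\theta_1^2\leq t$ and $\Delta\leq kt$. Then
\[
F(\bm X)\leq\mu(t)^2+C(k)\sqrt{\eta+\Delta},
\]
where $C(k)$ depends only on $k$.
\end{lem}

\begin{proof}
By monotonicity we may assume $\theta_1^2=t$. Put $m=\E\|\bm X+\bm E\|_S$, so that $F(\bm X)\leq m^2+1$. Let $\mathcal T$ be the set of pairs of unit vectors $(u,v)\in\mathbb R^a\times\mathbb R^b$ with $u_1\geq0$. Then $\|\bm X+\bm E\|_S=\max_{\mathcal T}u'(\bm X+\bm E)v$. For independent standard Gaussian vectors $g$ and $h$, define
\[
\Phi(u,v)=u'\bm Xv+g'u+h'v .
\]
The Sudakov--Fernique inequality \citep[Theorem 2.2.3]{at} says that, of two bounded Gaussian processes with the same mean function, the one with larger mean square increments has the larger expected supremum. For unit vectors, $\|uv'-\tilde u\tilde v'\|_F^2\leq\|u-\tilde u\|^2+\|v-\tilde v\|^2$. Therefore $m\leq\E\max_{\mathcal T}\Phi$.

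For $z\geq t$ put $x=(z+a)/\mu(z)$ and $y=(z+b)/\mu(z)$. Then
\[
xy=z,\qquad x+y=\frac{2z+\eta}{\mu(z)},\qquad\frac{x+y}2+\frac a{2x}+\frac b{2y}=\mu(z).
\]
Add to $\Phi$ the term $\frac x2(1-\|u\|^2)+\frac y2(1-\|v\|^2)$, which vanishes on $\mathcal T$, and maximize over all $u$ and $v$, coordinate by coordinate. If $\theta_i^2<z$, the pair $(u_i,v_i)$ contributes
\[
\frac{yg_i^2+2\theta_ig_ih_i+xh_i^2}{2(z-\theta_i^2)},\qquad\text{with mean}\qquad\frac1{2x}+\frac1{2y}+\frac{x+y}{2z}\cdot\frac{\theta_i^2}{z-\theta_i^2}.
\]
An unpaired coordinate of $u$ or $v$ contributes $1/(2x)$ or $1/(2y)$ in mean. Thus, for $z>t$,
\begin{equation}\label{eq:lagr}
m\leq\mu(z)+\frac{2z+\eta}{2z\,\mu(z)}\sum_i\frac{\theta_i^2}{z-\theta_i^2}.
\end{equation}

\emph{Case 1: $t\leq4(\eta+\Delta)$.} Take $z=t+\sqrt{t+\eta}$. The sum in \eqref{eq:lagr} is at most $(k+1)t/\sqrt{t+\eta}$, and $t(2z+\eta)/(2z)\leq t+\eta$. Hence $m\leq\mu(z)+(k+1)\sqrt{t+\eta}/\mu(z)$. Since $t+\eta\leq\mu(z)^2\leq\mu(t)^2+\sqrt{t+\eta}$,
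\[
m^2\leq\mu(t)^2+(2k+3)\sqrt{t+\eta}+(k+1)^2 .
\]
The claim follows from $t+\eta\leq5(\eta+\Delta)$.

\emph{Case 2: $t>4(\eta+\Delta)$.} We treat the term $g_1u_1+h_1v_1$ separately. Let $(u,v)$ maximize $\Phi$ on $\mathcal T$, and put $\delta=1-u_1v_1$ and $G^2=\|g\|^2+\|h\|^2$. Let $e_1$ be the first coordinate vector. Considering $v_1\geq0$ and $v_1<0$ in turn gives
\[
\|u-e_1\|^2+\|v-e_1\|^2=2(1-u_1)+2(1-v_1)\leq6\delta .
\]
Also $\theta_2\leq\theta_1/2$, so
\[
\sum_{i\geq2}\theta_iu_iv_i\leq\theta_2\sqrt{(1-u_1^2)(1-v_1^2)}\leq\theta_1\delta/2 .
\]
The inequality $\Phi(u,v)\geq\Phi(e_1,e_1)$ now yields $\theta_1\delta/2\leq G\sqrt{6\delta}$, and hence $\sqrt{6\delta}\leq12G/\theta_1$. By the Cauchy--Schwarz inequality,
\[
\E[g_1u_1+h_1v_1]=\E[g_1(u_1-1)+h_1(v_1-1)]\leq\frac{12}{\theta_1}\,\E\Big[G\sqrt{g_1^2+h_1^2}\Big]\leq\frac{12\sqrt{2\eta}}{\theta_1}.
\]
To $\Phi-g_1u_1-h_1v_1$ we apply the argument behind \eqref{eq:lagr} with $z=t$. The first pair of coordinates now contributes $-\frac12(\sqrt x\,u_1-\sqrt y\,v_1)^2\leq0$. Therefore
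\[
m\leq\mu(t)+\frac{2t+\eta}{2t\,\mu(t)}\cdot\frac\Delta{t-\Delta}+\frac{12\sqrt{2\eta}}{\theta_1}\leq\mu(t)+\frac{21\sqrt\eta}{\mu(t)},
\]
where we used $\mu(t)\leq\theta_1+\eta/(2\theta_1)\leq9\theta_1/8$. Since $\mu(t)^2\geq\eta$, we get $m^2\leq\mu(t)^2+42\sqrt\eta+441$.
\end{proof}

The matching lower bound uses the bidiagonal form of a Gaussian matrix \citep{silverstein}, which \citet{bv} applied to spiked models.

\begin{lem}\label{lem:lower}
Let $s=\theta_1^2>\sqrt{ab}$ and $\rho=\sqrt{ab}/s$. If $(1-\rho)^2s\geq\sqrt\eta$, then $F(\bm X)\geq\mu(s)^2-40\sqrt\eta$.
\end{lem}

\begin{proof}
We may assume $a\leq b$ and, by monotonicity, $\bm X=\theta_1e_1e_1'$. If $\rho\geq1/2$, then $s\leq2\sqrt{ab}$, and the hypothesis gives $(1-\rho)^2\geq1/(2\sqrt a)$. So in all cases
\begin{equation}\label{eq:rho}
(1-\rho)^{-1}\leq2\sqrt a .
\end{equation}

Rotate the first row of $\bm X+\bm E$ onto the first axis, and continue with alternating left and right Householder reflections. This shows that $\bm X+\bm E$ has the singular values of a lower bidiagonal $a\times a$ matrix $\bm L$ with independent nonnegative entries. Here $L_{11}$ is the norm of the first row, so $\E L_{11}^2=s+b$. Moreover $L_{jj}^2\sim\chi^2_{b-j+1}$ for $j\geq2$, and $L_{j+1,j}^2\sim\chi^2_{a-j}$ for $j\geq1$. Each entry $\ell$ satisfies $(\E\ell)^2\geq\E\ell^2-1$.

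Let $\bm H$ be the tridiagonal matrix $\E[\bm L\bm L']-\eta\bm I$, extended by zeros to an infinite matrix. We compare it with the infinite symmetric tridiagonal matrix $\bm J$ given by
\[
J_{11}=s-a,\qquad J_{12}=\sqrt{a(s+b)},\qquad J_{jj}=0,\quad J_{j,j+1}=\sqrt{ab}\quad(j\geq2).
\]
We have $H_{11}=J_{11}$ and $H_{12}\geq\sqrt{(s+b-1)(a-2)}\geq(1-2/a)J_{12}$. For $2\leq j\leq a$ we have $H_{jj}=-2(j-1)$. For $2\leq j<a$,
\[
H_{j,j+1}\geq\sqrt{(b-j)(a-j-1)}\geq\sqrt{ab}\,\big(1-(j+1)/a\big).
\]
Consequently, for every $j\geq2$, including $j\geq a$,
\[
J_{jj}-H_{jj}\leq2j,\qquad J_{j,j+1}-H_{j,j+1}\leq(j+1)\sqrt{b/a}.
\]

Let $w$ be the positive unit vector with $w_2=w_1J_{12}/s$ and $w_{j+1}=\rho w_j$ for $j\geq2$. Direct substitution gives $\bm Jw=(s+ab/s)w$. Using $b/s\leq\sqrt{b/a}$, the bound $\sum_{j\geq2}(j+1)w_j^2\leq3/(1-\rho)$, and \eqref{eq:rho}, we obtain
\[
w'(\bm J-\bm H)w\leq4\Big(1+\frac bs\Big)+4\sqrt{\frac ba}\sum_{j\geq2}(j+1)w_j^2\leq\frac{20\sqrt{b/a}}{1-\rho}\leq40\sqrt b .
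\]
Finally, $F(\bm X)\geq\E L_{11}^2=s+b\geq\eta$. Hence
\[
F(\bm X)-\eta\geq(F(\bm X)-\eta)\sum_{j\leq a}w_j^2\geq w'\bm Hw\geq s+\frac{ab}s-40\sqrt b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
We take $C_K=200\vee\delta^{-2}$, where $\delta\in(0,1)$ is small and depends only on $K$. Condition \eqref{eq:condK} implies $s>\sqrt D$ and $0<\psi^2\leq1$. Note that $\tau\leq D^{1/4}\leq\sqrt{\eta_c}$ for every $c$.

\emph{Step 1: the gap of each wrong configuration.} For $c\neq c_0$ put
\[
s_c=\|\R_c[\bm X]\|_S^2,\qquad t_c=s_c\vee\frac s2\vee\sqrt D,\qquad\Gamma_c=\Big(s+\frac Ds\Big)-\Big(t_c+\frac D{t_c}\Big)=(s-t_c)\Big(1-\frac D{st_c}\Big).
\]
We have $s-t_c\geq\frac12(1-\sqrt D/s)s\psi^2$ and $1-D/(st_c)\geq1-\sqrt D/s$. By \eqref{eq:condK},
\begin{equation}\label{eq:Gamma}
\Gamma_c\geq100\big(\tau\sqrt{\eta_0+r}+r\eta_0/D\big)\geq\tau^2 .
\end{equation}
Also $\Gamma_c\geq s-t_c-\sqrt D\geq(s-s_c)/2-2\sqrt D$. The residual energy $\Delta_c=s+r-s_c$ of $\R_c[\bm X]$ therefore satisfies
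\[
\Delta_c\leq r+2\Gamma_c+2\eta_c,\qquad\Delta_c\leq Ks\leq2Kt_c .
\]

\emph{Step 2: the residual sums of squares.} Let $x=\delta^2\tau^2$. It suffices to bound the error probability by $3|\mathcal C|e^{-x}$, so we may assume $x\geq1$. With $T_c=\|\R_c[\bm Y]\|_S^2-2\langle\bm X,\bm E\rangle$, we have for every $c$
\[
\RSS_c=s+r+\|\bm E\|_F^2-T_c .
\]
Apply Lemma~\ref{lem:conc} to every $c$, Lemma~\ref{lem:lower} to $c_0$, and Lemma~\ref{lem:upper} with $t=t_c$ and $k=2K$ to every $c\neq c_0$. The hypothesis of Lemma~\ref{lem:lower} follows from \eqref{eq:condK}. By \citet[Lemma 1]{lm}, $|\|\bm E\|_F^2-D|\leq2\sqrt{xD}+2x$ with probability at least $1-2e^{-x}$.

Put $W=\|\bm E\|_F^2-D-1-D/s$. With probability at least $1-(|\mathcal C|+2)e^{-x}$, we then have $|W|\leq6\delta\tau\sqrt D$ and
\begin{align*}
\RSS_0&\leq d_0+r+W+\xi_0,&\xi_0&=C'\delta\tau\sqrt{\eta_0+r},\\
\RSS_c&\geq d_c+r+W+\Gamma_c-\xi_c,&\xi_c&=C'\delta\tau\sqrt{\eta_c+r+\Gamma_c}\qquad(c\neq c_0),
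\end{align*}
where $C'$ depends only on $K$. We work on this event.

\emph{Step 3: comparison of the criteria.} Fix $c\neq c_0$. Put $v_c=\RSS_c/d_c$ and $\pi_c=\tau\sqrt{\eta_c}/D\leq1$, and define $v_0$ and $\pi_0$ likewise. We must show $v_ce^{\pi_c}>v_0e^{\pi_0}$.

Let $\bar v=1+(r+W+\xi_0)/d_0$, so that $v_0\leq\bar v$. For small $\delta$ we have $|W|\leq D/8$ and $\xi_0\leq(D+r)/8$. By \eqref{eq:sizes},
\[
1/2\leq\bar v\leq2+5r/D .
\]
Since $1/d_c-1/d_0=(\eta_c-\eta_0)/(d_cd_0)$, \eqref{eq:sizes} also gives
\[
D(v_c-\bar v)\geq\Gamma_c-4\xi_c-4\xi_0-\frac{16r\eta_0}D-\frac{16|W|(\eta_c+\eta_0)}D .
\]
By \eqref{eq:Gamma} and \eqref{eq:sizes},
\begin{gather*}
\xi_0\leq C'\delta\Gamma_c,\qquad\xi_c\leq C'\delta(\tau\sqrt{\eta_c}+2\Gamma_c),\\
16r\eta_0/D\leq\Gamma_c/4,\qquad|W|(\eta_c+\eta_0)/D\leq6\delta(\tau\sqrt{\eta_c}+\Gamma_c).
\end{gather*}
So for small $\delta$, using $\bar v\geq1/2$,
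\[
v_c\geq\bar v+\frac{\Gamma_c}{2D}-\frac{\pi_c}4\geq\Big(\bar v+\frac{\Gamma_c}{2D}\Big)\Big(1-\frac{\pi_c}2\Big).
\]
For $0\leq y\leq1$ we have $(1-y/2)e^y\geq1$ and $e^y\leq1+2y$. Thus $v_ce^{\pi_c}\geq\bar v+\Gamma_c/(2D)$. On the other hand, $\tau\sqrt{\eta_0}\leq\eta_0$ and \eqref{eq:Gamma} give
\[
v_0e^{\pi_0}\leq\bar v+2\pi_0\bar v\leq\bar v+\frac{4\tau\sqrt{\eta_0}+10r\eta_0/D}D\leq\bar v+\frac{\Gamma_c}{10D}.
\]
Hence $\hat c=c_0$. Taking $K=1$ and $r=0$ gives Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Proposition \ref{prop:old}}

By \eqref{eq:norm} and the hypotheses,
\[
\|\R_{c_0}[\bm Y]\|_S^2\leq\big(\sqrt s+\sqrt{a_0}+\sqrt{b_0}+O_p(1)\big)^2=(1+o_p(1))\eta_0,
\]
while $\|\bm Y\|_F^2=(1+o_p(1))D$. Hence $D\ln(\RSS_0/\|\bm Y\|_F^2)\geq-(1+o_p(1))\eta_0$.

If $\kappa\geq1.2$, take $c$ with $\eta_c=\eta_*\leq3\sqrt D$. Since $\RSS_c\leq\|\bm Y\|_F^2$,
\[
\IC_\kappa(c_0)-\IC_\kappa(c)\geq-(1+o_p(1))\eta_0+1.2(\eta_0-\eta_*)=(0.2+o_p(1))\eta_0 .
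\]
If $\kappa<1.2$, take $c=(2,1)$. Then $\R_c[\bm Y]$ has two rows, so $\RSS_c\leq\|\bm Y\|_F^2/2$, and
\[
\IC_\kappa(c_0)-\IC_\kappa(c)\geq-(1+o_p(1))\eta_0+D\ln2-1.2(D/2+2)=(\ln2-0.6+o_p(1))D .
\]
Both lower bounds are positive with probability tending to one.\qed

\section{Proof of Theorem \ref{thm:random}}

We first describe configurations by binary digits. Write the row and column indices, counted from zero, as $i_1\cdots i_M$ and $j_1\cdots j_N$ in base two. A matrix is then a tensor with $M+N$ modes of size two, one for each digit. The configuration $(2^m,2^n)$ corresponds to the \emph{cut} between the set
\[
I_{m,n}=\{i_1,\dots,i_m,j_1,\dots,j_n\}
\]
and its complement, and $\R_c$ unfolds the tensor along this cut. Distinct elements of $\mathcal C$ give distinct cuts, and $I_{0,N}$ gives the same cut as $I_{M,0}$. We say that a cut \emph{divides} a set of digits if the set meets both sides.

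For tensors on disjoint sets of digits, the unfolding of their product is the Kronecker product of their unfoldings, up to permutations of rows and columns. Hence spectral norms multiply; this is Lemma 1 of \citet{kopa}. Every wrong cut divides the digits of $\bm A$ or those of $\bm B$.

\emph{Part (i).} The configurations induce at most $(1+\log_2a_0)^2$ cuts that divide the digits of $\bm A$. Each unfolds the Gaussian matrix defining $\bm A$ into a $k\times l$ matrix with $kl=a_0$ and $k,l\geq2$. By \eqref{eq:norm}, its spectral norm is at most $\sqrt2+\sqrt{a_0/2}+a_0^{1/4}$, except with probability $e^{-\sqrt{a_0}/2}$. Its Frobenius norm is $(1+o_p(1))\sqrt{a_0}$. The same holds for $\bm B$. So $\psi^2\geq1/2-o_p(1)$, as in Corollary 2 of \citet{kopa}, and
\begin{equation}\label{eq:randomgap}
\PP[\psi^2\geq1/3]\to1\quad\text{uniformly as }a_0\wedge b_0\to\infty .
\end{equation}
On this event $s\psi^2\geq\sqrt D/3$, whereas $\tau_D\sqrt{\eta_0}\leq\tau_D\sqrt{2D/(a_0\wedge b_0)}=o(\sqrt D)$. Now apply Corollary~\ref{cor:main} conditionally on $\bm A$ and $\bm B$.

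\emph{Part (ii).} We use the second moment method for Gaussian mixtures \citep{is}, in the way it is used for spiked matrices by \citet{pwbm}. The following three facts will also serve in the next section.

Let $\PP_*$ be the law of $\bm X_*+\bm E$ for a fixed $\bm X_*$. Let $L$ be the density, with respect to $\PP_*$, of the law of $\bm X+\bm E$ for a random $\bm X$ independent of $\bm E$. If $\tilde{\bm X}$ is an independent copy of $\bm X$, Gaussian integration gives
\begin{equation}\label{eq:second}
\E_*L^2=\E\exp\langle\bm X-\bm X_*,\tilde{\bm X}-\bm X_*\rangle .
\end{equation}
Next, let $\mathbb Q_c$ be laws with densities $L_c$ satisfying $\E_*L_c^2\leq\Lambda$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\sum_c\big(\mathbb Q_c[\tilde c=c]\big)^2\leq\Lambda\sum_c\PP_*[\tilde c=c]\leq\Lambda .
\end{equation}
Finally, let $\zeta$ be the inner product of two independent uniform unit vectors in $\mathbb R^d$. It is symmetric, and
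\begin{equation}\label{eq:sphere}
\E\zeta^{2k}=\frac{(2k-1)!!}{d(d+2)\cdots(d+2k-2)}\leq\frac{(2k-1)!!}{d^k},\qquad\text{so}\qquad\E e^{t\zeta}\leq e^{t^2/(2d)}.
\end{equation}

Take $\bm X_*=0$ and $\mathbb Q_c=\PP_c$. Since $a_cb_c=D$ and $s^2\leq\beta^2D$,
\[
\E_*L_c^2=\E\exp\big(s\langle\bm A,\tilde{\bm A}\rangle\langle\bm B,\tilde{\bm B}\rangle\big)\leq\sum_{k\geq0}\frac{((2k-1)!!)^2}{(2k)!}\,\beta^{2k}=(1-\beta^2)^{-1/2}.
\]
The claim follows from \eqref{eq:cs}.\qed

\section{Proof of Theorem \ref{thm:gap}}

In this section $\otimes$ denotes the product of tensors on disjoint sets of digits.

\emph{Part (i).} Let $I=I_{m,n}$ correspond to $c$. Choose a set $I'=I_{m',n'}$ that contains $I$ or is contained in it, with $|I'|=M+N-|I|$ if $a_c\neq b_c$, and $|I'|=|I|+1$ otherwise. Let $c'\in\mathcal C$ be the configuration with this cut. Then $\eta_{c'}$ equals $\eta_c$ or $5\eta_c/4$.

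The nested sets split the digits into three nonempty blocks: the smaller set $J_1$, the difference $J_2$, and the rest $J_3$. The two cuts are $J_1|J_2J_3$ and $J_1J_2|J_3$. With $n_i=2^{|J_i|}$, both $n_1n_2$ and $n_2n_3$ are at least $a_c\vee b_c\geq\eta_c/2$.

Let $w_i$ be the unit tensor on $J_i$ that equals $1/\sqrt2$ at the indices $0\cdots0$ and $1\cdots1$, and vanishes elsewhere. Define
\[
\bm X_*=\sqrt{s(1-\epsilon)}\;w_1\otimes w_2\otimes w_3,\qquad
\bm X^{(1)}=\bm X_*+\sqrt{s\epsilon}\;w_1\otimes V,\qquad
\bm X^{(2)}=\bm X_*+\sqrt{s\epsilon}\;U\otimes w_3,
\]
where $V$ and $U$ are uniform unit vectors in $w_2^\perp\otimes w_3^\perp$ and $w_1^\perp\otimes w_2^\perp$.

The signal $\bm X^{(1)}$ has strength $s$ and factors across $J_1|J_2J_3$. We compute its gap. Along a cut that divides some block, $w_1\otimes w_2\otimes w_3$ has spectral norm at most $1/\sqrt2$. So $\bm X^{(1)}/\sqrt s$ has spectral norm at most $\sqrt{(1-\epsilon)/2}+\sqrt\epsilon\leq\sqrt{1-\epsilon}$, because $\epsilon\leq1/16$. Along the cuts $J_1J_2|J_3$ and $J_2|J_1J_3$, its spectral norm is exactly $\sqrt{1-\epsilon}$. Hence $\psi^2=\epsilon$. By symmetry, $\bm X^{(2)}$ factors across $J_1J_2|J_3$ and has the same strength and gap.

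Let $L_1$ and $L_2$ be the densities of the two mixtures with respect to $\PP_*$. The spaces containing $U$ and $V$ have dimension at least $\eta_c/8$. By \eqref{eq:second} and \eqref{eq:sphere}, $\E_*L_i^2\leq e^{4\omega^2}$. The Paley--Zygmund inequality then gives $\PP_*[L_i\geq1/2]\geq e^{-4\omega^2}/4$.

The two densities depend on the projections of $\bm Y$ onto the orthogonal subspaces $w_1\otimes w_2^\perp\otimes w_3^\perp$ and $w_1^\perp\otimes w_2^\perp\otimes w_3$. They are therefore independent under $\PP_*$. For any selector, the error probabilities under the two mixtures sum to at least
\[
\E_*(L_1\wedge L_2)\geq\tfrac12\big(e^{-4\omega^2}/4\big)^2=e^{-8\omega^2}/32 .
\]
One of them is at least half of this, which proves (i).

\emph{Part (ii).} Let $\mathcal S$ be the set of configurations $(2^m,2^n)$ with
\[
m+n=\lfloor(M+N)/2\rfloor,\qquad1\leq m\leq M-1,\qquad1\leq n\leq N-1 .
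\]
Then $|\mathcal S|=(M\wedge N)-1$, and each $c\in\mathcal S$ has $a_c\leq b_c$ and $\eta_c=\eta_*\leq3a_c$. On any set of digits, let $e_0$ be the indicator of the all-zero index. For $c\in\mathcal S$ put
\[
\bm A=\sqrt{1-\epsilon}\,e_0+\sqrt\epsilon\,U,\qquad\bm B=\sqrt{1-\epsilon}\,e_0+\sqrt\epsilon\,V,\qquad\bm X=\sqrt s\,\bm A\otimes\bm B .
\]
Here $U$ is a uniform unit tensor supported on the indices with $i_1=i_m=j_1=j_n=1$. Independently, $V$ is a uniform unit tensor supported on those with $i_{m+1}=i_M=j_{n+1}=j_N=1$. Each support has at least $a_c/16$ elements.

If the cut of a configuration divides $I_{m,n}$, then one side contains $i_1$ or $j_1$, and the other contains $i_m$ or $j_n$. The unfoldings of $e_0$ and $U$ then occupy disjoint rows and disjoint columns, so the unfolding of $\bm A$ has spectral norm $\sqrt{1-\epsilon}$. The same argument applies to $\bm B$. Every wrong cut divides the digits of at least one factor, and the cut of $I_{m-1,n}$ divides those of exactly one. Hence $\bm X\in\mathcal F_c(s,\epsilon)$.

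Take $\bm X_*=\sqrt s\,(1-\epsilon)\,e_0\otimes e_0$, which does not depend on $c$. With $\zeta_1=\langle U,\tilde U\rangle$ and $\zeta_2=\langle V,\tilde V\rangle$,
\[
\langle\bm X-\bm X_*,\tilde{\bm X}-\bm X_*\rangle=s\epsilon(1-\epsilon)\zeta_1+s\epsilon(1-\epsilon+\epsilon\zeta_1)\zeta_2 .
\]
Since $|1-\epsilon+\epsilon\zeta_1|\leq1$, we can apply \eqref{eq:sphere} first to $\zeta_2$ and then to $\zeta_1$. This gives
\[
\E_*L_c^2\leq\exp\big(16s^2\epsilon^2/a_c\big)\leq e^{48\omega^2}.
\]
By \eqref{eq:cs}, the success probability under one of these mixtures is at most $e^{24\omega^2}/\sqrt{|\mathcal S|}$. The same bound then holds at some signal in its support.\qed

\section{Proof of Theorem \ref{thm:minimax}}

The first case follows from Corollary~\ref{cor:main}, because $\tau_D$ is at most an absolute constant times $\sqrt{\ln\ln D}$.

Suppose $\beta<1$. Use the random scheme with $s=\beta\sqrt D$, and the set $\mathcal S$ of the previous section. By Theorem~\ref{thm:random}(ii), for any selector there is $c\in\mathcal S$ with
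\[
\PP_c[\tilde c=c]\leq(1-\beta^2)^{-1/4}|\mathcal S|^{-1/2}\to0 .
\]
By \eqref{eq:randomgap} and $\sqrt D\gg\sqrt{\eta_*\ln\ln D}$, the random signal belongs to $\mathcal G(\beta,\omega)$ with probability tending to one, uniformly over $c\in\mathcal S$. Hence the risk tends to one.

Suppose $\omega\leq\sqrt\gamma/7$. Choose $s\geq\beta\sqrt D$ so large that $\epsilon=\omega\sqrt{\eta_*\ln\ln D}/s$ is at most $1/16$. Then $\mathcal F_c(s,\epsilon)\subset\mathcal G(\beta,\omega)$ whenever $\eta_c=\eta_*$. Also $\omega^2\ln\ln D\leq\frac{\gamma}{49}\ln(M+N)\leq\frac1{49}\ln(M\wedge N)$. Theorem~\ref{thm:gap}(ii), with $\omega\sqrt{\ln\ln D}$ in place of $\omega$, bounds the worst-case success probability by
\[
\frac{(M\wedge N)^{24/49}}{\sqrt{(M\wedge N)-1}}\to0 .
\]
This completes the proof.\qed

\end{document}
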